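\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tu}{\tilde{u}}

\title{Counting eigenvalues at localized solutions on $\R^m$\\ with a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

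\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cadiot's Gershgorin-type theorem, which counts the eigenvalues of the linearization at a localized solution of a PDE or nonlocal equation on $\R^m$ using disks computed from a periodic approximation. We adjoin a finite-dimensional space to $L^2(\R^m)$ and connect the linearization to the matrix of disk centers by one straight line of block operators. No Gershgorin theorem for infinite matrices, no estimate on larger cubes and no limit of infinite period are needed. The resulting disks are no larger than the original ones. The printed statement of the theorem needs two amendments, concerning identities that its original proof takes for granted; we show by an example that the unamended statement is false.
\end{abstract}

\begin{center}
{\small\textbf{Key words.} Localized solutions, Eigenvalue enclosures, Gershgorin disks, Riesz projections}

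{\small\textbf{Mathematics Subject Classification (2020).} 35P15 $\cdot$ 35B35 $\cdot$ 47A55}
\end{center}

\section{Introduction}

Let $\tu:\R^m\to\R$ be a solution, decaying at infinity, of
\[
\bF(u):=\bL u+\bG(u)=0,
\]
where $\bL$ is a Fourier multiplier with symbol $l$ and $\bG$ is a polynomial nonlinearity. To decide whether $\tu$ is stable, one must locate the eigenvalues of $D\bF(\tu)$ outside the range of $l$. One must also count them, since translations and rotations can make $0$ a multiple eigenvalue. The main result of Cadiot \cite[Theorem 4.3]{C}, summarized there as Theorem 1.1, does both by means of computable disks. The purpose of this paper is to simplify its proof.

\subsection{Earlier approaches}

The computer-assisted method of Cadiot, Lessard and Nave \cite{CLN} produces $\tu$ near a function $u_0$ which is supported in the cube $[-d,d]^m$ and has finitely many nonzero Fourier coefficients $U_0$. In \cite{C}, the periodic Jacobian $DF(U_0)$ is approximately diagonalized, and the diagonal entries $\lambda_n$ serve as centers of the disks.

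The count is then carried through three deformations. The first leads from the diagonal to $DF(U_0)$, using a Gershgorin theorem for infinite matrices \cite{FL}. The second increases the half-period $q$ from $d$ to $\infty$. The third replaces $u_0$ by $\tu$. The second is the delicate one. It requires a separate family of bounds for all $q\ge d$, and continuity of the spectrum at $q=\infty$. The convergence in norm invoked for the latter is not available, because the periodic resolvents are compact and $\bL^{-1}$ is not.

Blanco \cite{B} has since applied the theorem to patterns without imposed symmetry, and related counts on bounded domains appear in \cite{BB,BCZ}. We know of no other proof of the theorem on $\R^m$.

\subsection{Counting the eigenvalues}

Here is our result in abridged form; Theorem \ref{th:main} gives the details.

\begin{theorem}
Let $\cJ$ be a closed Jordan domain at positive distance from the range of $l$. Under the smallness conditions \eqref{eq:small}, let $\epsilon$ exceed the explicit number $\epsilon_*$ of \eqref{eq:eps}, and consider the closed disks with centers $\lambda_n$ and radii $\epsilon|\lambda_n+t|$, where $t$ is a fixed shift. If $k$ of these disks lie in $\cJ$ and meet none of the others, then their union contains exactly $k$ eigenvalues of $D\bF(\tu)$, counted with algebraic multiplicity.
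\end{theorem}

The idea is to keep both $\bL$ and its periodic counterpart $L$, instead of deforming one into the other. Let $E\subset L^2(\R^m)$ be the span of the low Fourier modes on the cube. Choose a finite-rank operator $B$ such that $L+B$ has the eigenvalues $\lambda_n$ on $E$. When $D\bG(\tu)$ is bounded on $L^2$, our homotopy is
\[
\begin{pmatrix}\bL&0\\0&L\end{pmatrix}
+\begin{pmatrix}sD\bG(\tu)&sD\bG(\tu)\\(1-s)B&(1-s)B\end{pmatrix}
\quad\text{on }L^2\times E,\qquad 0\le s\le1.
\]
Both endpoints are triangular, and neither $\bL$ nor $L$ has spectrum in $\cJ$. The spectrum in $\cJ$ therefore consists of centers $\lambda_n$ at $s=0$, and is that of $D\bF(\tu)$ at $s=1$. One estimate keeps it inside the disks in between.

That estimate (Lemma \ref{lem:estimate}) is Cadiot's computation from \cite[Lemma 4.1]{C}, which we redo in full with the parameter $s$. The new ingredient is the use of the homotopy above, which has classical antecedents. It linearizes a convex combination of two Birman--Schwinger operators; see \cite{BEG} for these, and \cite{GZL} for their use in pulse stability. Counting along such combinations is the method of Gohberg and Sigal \cite{GS} and of Bindel and Hood \cite{BH}. Trading a rational dependence on the eigenvalue for extra unknowns is standard in realization theory; see Su and Bai \cite{SB}. We use no theorem from these works.

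Section \ref{sec:problem} sets up the problem and Section \ref{sec:proof} contains the proof. Section \ref{sec:compare} recovers the radii of \cite{C} and explains the two places where our bounds depart from the printed ones.

\section{Presentation of the problem}\label{sec:problem}

\subsection{Notation and assumptions}

We write $L^2=L^2(\R^m;\mathbb{C})$, and $\|\cdot\|$ for its norm and the associated operator norm. Scalars stand for multiples of the identity. The Fourier transform is $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$, and $\widehat{\bL u}=l\hat u$.

\begin{assumption}\label{ass:L}
The symbol $l:\R^m\to\mathbb{C}$ is analytic, $\inf|l|>0$, and $|l(\xi)|\to\infty$ as $|\xi|\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:G}
$\bG(u)$ is a finite sum of products $(\bM_1u)\cdots(\bM_ju)$ with $j\ge2$, where each $\bM_i$ is a Fourier multiplier whose symbol $g$ satisfies $g/l\in L^1\cap L^\infty$.
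\end{assumption}

These follow from Assumptions 1 and 2 of \cite{C}. The space $\cH=\{u\in L^2:\bL u\in L^2\}$, with norm $\|\bL u\|$, is dense in $L^2$. We fix a zero $\tu\in\cH$ of $\bF$ and regard $D\bF(\tu)=\bL+D\bG(\tu)$ as an operator in $L^2$ with domain $\cH$.

\subsection{The periodic problem and its pseudo-diagonalization}

Let $\chi$ be multiplication by the indicator function of $(-d,d)^m$, and set $\tilde n=n/(2d)$ for $n\in\mathbb{Z}^m$. Infinite matrices act on $\chi L^2$ through the orthonormal basis $(2d)^{-m/2}\chi e^{2\pi i\tilde n\cdot x}$. They are inverted within $\chi L^2$ and extended by zero on $(1-\chi)L^2$. This is the map $\Gamma^\dagger_d$ of \cite{C}, which we leave implicit. Let $I^N=\{n:|n|_\infty\le N\}$, let $\pi^N$ be the orthogonal projection onto the span $E$ of the modes $n\in I^N$, and let $\pi_N=\chi-\pi^N$.

We fix $u_0\in E\cap\cH$, with Fourier coefficients $U_0$ and $\|\tu-u_0\|_{\cH}\le r_0$. Letting every multiplier act on periodic functions turns $\bF$ into $F=L+G$, where $L=\operatorname{diag}(l(\tilde n))$. Given an invertible $P^N:E\to E$, put
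\[
P=P^N+\pi_N,\qquad p=\|P^N\|,\qquad \cD=P^{-1}DF(U_0)P=S+R,\qquad S=\operatorname{diag}(\lambda_n).
\]
For $n\in I^N$ we take $\lambda_n=\cD_{n,n}$. For $n\notin I^N$ we allow either $\lambda_n=\cD_{n,n}=l(\tilde n)+DG(U_0)_{n,n}$ or $\lambda_n=l(\tilde n)$, as both occur in \cite{C}. Finally, we fix $t\in\mathbb{C}$ such that $S+t$ is invertible.

\subsection{Spectral preliminaries}\label{ssec:prelim}

We use three textbook facts; see \cite[I.4.6, III.6.4, III.6.5, III.6.7]{K}.
\begin{enumerate}
\item[(F1)] An injective compact perturbation of an isomorphism is an isomorphism.
\item[(F2)] Let $\cO$ be a finite union of open disks whose boundary lies in the resolvent set of a closed operator $\bA$. Then $\Pi(\bA)=\frac1{2\pi i}\int_{\partial\cO}(\mu-\bA)^{-1}d\mu$ is a projection. It has finite rank $k$ if and only if the spectrum of $\bA$ in $\cO$ consists of isolated eigenvalues of total algebraic multiplicity $k$.
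\item[(F3)] The rank is constant along a norm-continuous path of projections.
\end{enumerate}

\begin{lemma}\label{lem:compact}
The operator $D\bG(\tu):\cH\to L^2$ is compact.
\end{lemma}

\begin{proof}
Let $\bM$ be a multiplier occurring in $\bG$, with symbol $g$. Since $g/l\in L^2\cap L^\infty$, the Fourier transform of $\bM\tu=\bM\bL^{-1}(\bL\tu)$ is in $L^1\cap L^2$, so $\bM\tu\in L^2\cap L^\infty$. By the product rule, $D\bG(\tu)\bL^{-1}$ is thus a finite sum of operators $v\,\bM\bL^{-1}$ with $v\in L^2$. Each has the square integrable kernel $v(x)\psi(x-y)$, where $\hat\psi=g/l$, and is therefore compact.
\end{proof}

\section{Control of the spectrum of $D\bF(\tu)$ by one homotopy}\label{sec:proof}

Fix $\delta>0$ and a closed Jordan domain $\cJ$ such that $|l(\xi)-\mu|\ge\delta$ for all $\xi\in\R^m$ and $\mu\in\cJ$. For $\mu\in\cJ$, both $\bL-\mu:\cH\to L^2$ and $L-\mu$ are boundedly invertible. Suppressing the dependence on $\mu$, we set
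\begin{align*}
\bK&=(\bL-\mu)^{-1}D\bG(\tu), & \bK_0&=\big[(\bL-\mu)^{-1}D\bG(u_0)\big]\chi,\\
K&=(L-\mu)^{-1}DG(U_0), & Q&=\pi^N(S+t)^{-1}P^{-1}(L-\mu).
\end{align*}
As in \cite{C}, the bounds below presuppose that these products extend to bounded operators on $L^2$, and we work with the extensions. Suppose that, for all $\mu\in\cJ$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\cZ_{u,1}\ge\|(1-\chi)\bK_0\|,\qquad
\cZ_{u,2}\ge\|\chi\bK_0-K\|,\qquad
\cZ_{u,3}\ge\|Q\|\,\|\chi\bK_0-K\|,\\
\cC_1r_0\ge\|\bK-\bK_0\|,\qquad
\cC_2r_0\ge\|Q\|\,\|\chi(\bK-\bK_0)\|,\\
Z_{1,1}\ge\|\pi_NKP^N\|,\qquad Z_{1,2}\ge\|\pi_NK\pi_N\|,\\
Z_{1,3}\ge\|\pi^N(S+t)^{-1}R\pi^N\|,\qquad Z_{1,4}\ge\|\pi^N(S+t)^{-1}R\pi_N\|.
\end{gathered}
\end{equation}
We impose the smallness conditions
\begin{equation}\label{eq:small}
\cC_1r_0<1\qquad\text{and}\qquad Z_{1,2}+a<1,
\end{equation}
where
\[
\kappa_1=\frac{\cZ_{u,1}+\cC_1r_0}{1-\cC_1r_0},\qquad
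a=\cZ_{u,2}+\cC_1r_0\sqrt{1+\kappa_1^2},\qquad
b=\cZ_{u,3}+\cC_2r_0\sqrt{1+\kappa_1^2},
\]
and we define
\begin{equation}\label{eq:eps}
\kappa_2=\frac{Z_{1,1}+ap}{1-Z_{1,2}-a},\qquad
\epsilon_*=Z_{1,3}+Z_{1,4}\kappa_2+b\sqrt{p^2+\kappa_2^2}.
\end{equation}
Fix any $\epsilon>\epsilon_*$, and let
\[
D_n=\{\mu\in\mathbb{C}:|\mu-\lambda_n|<\epsilon|\lambda_n+t|\},\qquad
B=(PSP^{-1}-L)\pi^N:L^2\to E.
\]
The following lemma is the only estimate we need. The small term $h$ is there to accommodate an unbounded $D\bG(\tu)$; otherwise $h=0$ suffices.

\begin{lemma}\label{lem:estimate}
There is $\eta>0$ with the following property. If $\mu\in\cJ$, $s\in[0,1]$ and $u,h\in L^2$ satisfy $u\neq0$, $\|h\|\le\eta\|\chi u\|$ and
\begin{equation}\label{eq:BS}
u+s(\bK u+h)+(1-s)(L-\mu)^{-1}Bu=0,
\end{equation}
then $\mu\in D_n$ for some $n\in I^N$.
\end{lemma}

\begin{proof}
Increase $\cZ_{u,1}$ and $\cZ_{u,2}$ by $\eta$, and $\cZ_{u,3}$ by $\eta\max_{\cJ}\|Q\|$, with $\eta$ so small that \eqref{eq:small} and $\epsilon_*<\epsilon$ remain true. We use the increased constants in this proof. Put $U=\chi u$, so that
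\[
\bK u+h=(\bK_0U+h)+(\bK-\bK_0)u.
\]

\emph{Outside the cube.} Applying $1-\chi$ to \eqref{eq:BS} gives
\[
\|u-U\|\le\cZ_{u,1}\|U\|+\cC_1r_0\big(\|U\|+\|u-U\|\big).
\]
Hence $\|u-U\|\le\kappa_1\|U\|$ and $\|u\|\le\sqrt{1+\kappa_1^2}\,\|U\|$. The error $Y=\chi(\bK u+h)-KU$ therefore satisfies $\|Y\|\le a\|U\|$ and $\|QY\|\le b\|U\|$. Applying $\chi$ to \eqref{eq:BS} gives
\begin{equation}\label{eq:inside}
U+s(KU+Y)+(1-s)(L-\mu)^{-1}BU=0.
\end{equation}

\emph{High modes.} Write $U=P^NV+W$ with $V\in E$ and $W=\pi_NU$. Applying $\pi_N$ to \eqref{eq:inside} gives
\[
\|W\|\le Z_{1,1}\|V\|+Z_{1,2}\|W\|+a\big(p\|V\|+\|W\|\big).
\]
Hence $\|W\|\le\kappa_2\|V\|$ and $\|U\|\le\sqrt{p^2+\kappa_2^2}\,\|V\|$. In particular $V\ne0$, because $u\ne0$.

\emph{Low modes.} Applying $\pi^NP^{-1}(L-\mu)$ to \eqref{eq:inside} gives
\[
s\,\pi^N\cD(V+W)+(1-s)SV-\mu V+s(S+t)QY=0.
\]
Since $\cD=S+R$, this reads
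\[
(S+t)^{-1}(S-\mu)V=-s\big(\pi^N(S+t)^{-1}R(V+W)+QY\big).
\]
The right-hand side has norm at most $\epsilon_*\|V\|<\epsilon\|V\|$. The matrix on the left is diagonal, so $|\lambda_n-\mu|<\epsilon|\lambda_n+t|$ for some $n\in I^N$.
\end{proof}

\begin{theorem}\label{th:main}
Assume \eqref{eq:bounds} and \eqref{eq:small}, and let $\epsilon>\epsilon_*$. Then the spectrum of $D\bF(\tu)$ in $\cJ$ lies in $\bigcup_{n\in I^N}D_n$. Moreover, let $\cI\subset\mathbb{Z}^m$ have $k$ elements and put $\cO=\bigcup_{n\in\cI}D_n$. Suppose that $\overline\cO\subset\cJ$ and that $\overline\cO\cap D_n=\varnothing$ for all $n\in I^N\setminus\cI$. Then the spectrum of $D\bF(\tu)$ in $\overline\cO$ consists of exactly $k$ eigenvalues, counted with algebraic multiplicity.
\end{theorem}

\begin{proof}
First, $\cI\subset I^N$. Indeed, if $n\notin I^N$ and $\lambda_n\in\cJ$, then $\lambda_n\ne l(\tilde n)$, so $\lambda_n=l(\tilde n)+DG(U_0)_{n,n}$. At $\mu=\lambda_n$ this gives $K_{n,n}=-1$, contradicting $Z_{1,2}<1$.

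\emph{The homotopy.} By the resolvent identity, $\|\bK\|$ is bounded on $\cJ$. Since $\dim E<\infty$ and $\cH$ is dense in $L^2$, there is a linear map $T:E\to\cH$ so close to the inclusion $E\subset L^2$ that $\|\bK(T-1)(L-\mu)^{-1}B\|\le\eta$ on $\cJ$. For $s\in[0,1]$, define an operator in $L^2\times E$ with domain $\cH\times E$ by
\[
\bA_s(f,\phi)=\big(\bL f+sD\bG(\tu)(f+T\phi),\ \ L\phi+(1-s)B(f+\phi)\big).
\]
Its endpoints are
\[
\bA_0=\begin{pmatrix}\bL&0\\B&PSP^{-1}|_E\end{pmatrix},\qquad
\bA_1=\begin{pmatrix}D\bF(\tu)&D\bG(\tu)T\\0&L|_E\end{pmatrix}.
\]

\emph{The spectrum stays in the disks.} Let $\mu\in\cJ\setminus\bigcup_{n\in I^N}D_n$, and suppose $\bA_s(f,\phi)=\mu(f,\phi)$. With $u=f+\phi$ and $h=\bK(T-1)\phi$, the two components of this equation are
\[
f=-s(\bK u+h),\qquad \phi=-(1-s)(L-\mu)^{-1}Bu.
\]
Their sum is \eqref{eq:BS}, and $\|h\|\le\eta\|\chi u\|$ because $B=B\chi$. Lemma \ref{lem:estimate} forces $u=0$, hence $\phi=0$ and $f=0$. Thus $\bA_s-\mu:\cH\times E\to L^2\times E$ is injective. By Lemma \ref{lem:compact} it is a compact perturbation of the isomorphism $\operatorname{diag}(\bL-\mu,L|_E-\mu)$, so it is invertible by (F1). At $s=1$ the triangular form shows that $D\bF(\tu)-\mu$ is invertible, which is the first assertion.

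\emph{The count.} The previous step applies to every $\mu\in\partial\cO$. So $(\mu-\bA_s)^{-1}$ exists and is norm-continuous in $(s,\mu)\in[0,1]\times\partial\cO$. By (F3), the projections $\Pi(\bA_0)$ and $\Pi(\bA_1)$ have equal rank. Since $\bL$ and $L|_E$ have no spectrum in $\overline\cO$, integrating the triangular resolvents gives
\[
\Pi(\bA_0)=\begin{pmatrix}0&0\\X_0&\Pi_0\end{pmatrix},\qquad
\Pi(\bA_1)=\begin{pmatrix}\Pi_1&X_1\\0&0\end{pmatrix},
\]
where $\Pi_0=\Pi(PSP^{-1}|_E)$ and $\Pi_1=\Pi(D\bF(\tu))$. Idempotence gives $X_j=\Pi_jX_j$, so $\Pi(\bA_j)$ has the rank of $\Pi_j$. Therefore
\[
\operatorname{rank}\Pi_1=\operatorname{rank}\Pi_0=\#\{n\in I^N:\lambda_n\in\cO\}=k,
\]
and (F2) completes the proof.
\end{proof}

\section{Application to the original statement}\label{sec:compare}

\subsection{The radii}

The conditions \eqref{eq:small} are among the hypotheses of \cite[Theorem 4.3]{C}. The radii in that theorem are $\bar\epsilon\,|\lambda_n+t|$, where
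\[
\bar\epsilon=\max\Big\{\epsilon^{(\infty)},\ \sup_{q\ge d}\epsilon^{(q)}\Big\},\qquad
\epsilon^{(\infty)}=Z_{1,3}+Z_{1,4}\kappa_2+b\,(p+\kappa_2),
\]
and the numbers $\epsilon^{(q)}$ come from the periodic problems on $(-q,q)^m$. If $b\kappa_2>0$, as is the case for positive bounds \eqref{eq:bounds}, then $\bar\epsilon\ge\epsilon^{(\infty)}>\epsilon_*$. So Cadiot's count is Theorem \ref{th:main} with $\epsilon=\bar\epsilon$. We may also take $\epsilon=\epsilon^{(\infty)}$, which removes every hypothesis involving $q$.

\begin{remark}[Vanishing bounds]
For completeness, we check that the count with $\epsilon=\bar\epsilon$ also holds if $b\kappa_2=0$. Then $a=0$ or $b=0$, and either gives $\chi\bK=K$. So $Y=\chi h$ in Lemma \ref{lem:estimate}, and Section \ref{sec:proof} is valid with $a=b=0$ in \eqref{eq:eps}. The formula for $\epsilon^{(q)}$ is that for $\epsilon^{(\infty)}$, with $a$ replaced by a number in $[0,1-Z_{1,2})$ and $b$ by a bound
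\[
\cZ^{(q)}_{u,3}\ge\|Q\|\,\big\|\chi\big((L_q-\mu)^{-1}-(L-\mu)^{-1}\big)DG(U_0)\big\|\qquad(\mu\in\cJ).
\]
Here $L_q$ is the analogue of $L$ on $(-q,q)^m$, and we read $D\bG(u_0)$ as $DG(U_0)$, as in \eqref{eq:identities} below. If some $\cZ^{(q)}_{u,3}$ is positive, then again $\bar\epsilon>\epsilon_*$.

Otherwise, for $w$ in the range of $DG(U_0)$, the meromorphic function
\[
\mu\mapsto\big((L_q-\mu)^{-1}w,w\big)=\frac1{(2q)^{m}}\sum_n\frac{|\hat w(n/2q)|^2}{l(n/2q)-\mu}
\]
does not depend on $q$. Comparing poles, and using the density of the points $n/2q$, we see that $l$ maps the open set $\{\hat w\neq0\}$ into the closed discrete set $\sigma(L)$. Assumption \ref{ass:L} then forces $w=0$, so $DG(U_0)=0$. The matrices $(S+sR)|_E$, $0\le s\le1$, have their eigenvalues in the closed disks, because $\bar\epsilon\ge Z_{1,3}$. By continuity, an isolated group of $k$ closed disks in $\cJ$ contains $k$ eigenvalues of $(S+R)|_E=P^{-1}LP|_E$. This matrix has none in $\cJ$, so the statement is vacuous.
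\end{remark}

\subsection{The bounds}

The proof of \cite[Lemma 4.1]{C} uses the identities
\begin{equation}\label{eq:identities}
\pi_NS=\pi_NL\qquad\text{and}\qquad D\bG(u_0)=DG(U_0)\chi.
\end{equation}
When they hold, \eqref{eq:bounds} is exactly the list of bounds printed there; note that $\pi_N(L-\mu)^{-1}R\pi^N=\pi_NKP^N$ in all cases. The identities do not follow from the standing assumptions, and Theorem \ref{th:main} requires neither. When they fail, \eqref{eq:bounds} amends the printed list as follows, and we do not claim the theorem with the unamended bounds.

\emph{The diagonal of the tail.} The printed $Z_{1,2}$ bounds $\pi_N(L-\mu)^{-1}R\pi_N$. This equals $\pi_NK\pi_N$ if $\lambda_n=l(\tilde n)$ for $n\notin I^N$, which is the first identity. If instead $S$ is the whole diagonal of $\cD$, as it is defined in \cite{C}, then $R$ omits the diagonal of $DG(U_0)$ in the tail. A valid $Z_{1,2}$ is then obtained by adding
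\[
\sup_{\mu\in\cJ,\ n\notin I^N}\frac{|DG(U_0)_{n,n}|}{|l(\tilde n)-\mu|}
\]
to the printed one. The omission already matters for matrices with one low and one high mode. For $L=2$, $\cD=\left(\begin{smallmatrix}0&\tau\\ \tau&1\end{smallmatrix}\right)$, $\cJ=\{|\mu|\le\frac12\}$ and $a=b=0$, it would give the radius $\frac23\tau^2$ around $0$, whereas the eigenvalue is $-\tau^2+O(\tau^4)$.

\emph{Nonlocal nonlinearities.} The second identity holds if $\bG(u)$ is a polynomial in $u$ and its derivatives, whether or not $\bL$ is local. Indeed, both sides are then the same differential expression, with coefficients supported in the cube. They agree on test functions supported away from its boundary, and these are dense in $L^2$. All the nonlinearities in the applications of \cite{C} are of this kind.

For nonlocal $\bG$, we have inserted the factor $\chi$ in $\bK_0$, and we use $K$ where \cite{C} prints $(L-\mu)^{-1}D\bG(u_0)$. Without such a change, nothing measures the difference between $D\bG(u_0)$ and $DG(U_0)$, and the conclusion can fail.

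\begin{prop}
With its bounds read literally, \cite[Theorem 4.3]{C} is false for some nonlocal $\bG$.
\end{prop}

\begin{proof}
Take $m=1$, $d=\frac12$, $l(\xi)=1+\xi^2$ and $\bG(u)=-(\bM u)^2$, where $\bM$ has the symbol
\[
g(\xi)=e^{-\xi^2/\tau^2}\,\frac{\sin\pi\xi}{\pi\xi},\qquad\tau>0.
\]
On the strip $|\operatorname{Im}\xi|\le\frac12$, the function $g/l$ is analytic and has Gaussian decay, so the assumptions of \cite{C} hold. Let $\tu=0$, $u_0=\chi(1+\cos2\pi x)\in\cH$, $r_0=\|u_0\|_{\cH}$, $N=1$, $P^N=\pi^N$, $t=0$ and $\cJ=\{|\mu+1|\le1\}$.

Since $g(0)=1$ and $g$ vanishes at the other integers, $DF(U_0)$ is diagonal, with $\lambda_0=-1$ and $\lambda_n=1+n^2$ for $n\ne0$. So $R=0$, and we may take every $Z_{1,i}=0$. On the other hand, $D\bG(\tu)=0$ and
\[
\|D\bG(u_0)\|\le2\|\bM u_0\|_{L^\infty}\le2\|g\|_{L^1}\|u_0\|_{L^1}\le2\sqrt\pi\,\tau.
\]
On $\cJ$, the resolvents of $\bL$ and of all $L_q$ have norm at most $1$, and $Q$ does not depend on $\tau$. Hence the printed bounds $\cZ_{u,i}$, $\cZ^{(q)}_{u,i}$ and $\cC_ir_0$ can all be taken to be $O(\tau)$, uniformly in $q$. For small $\tau$ the smallness conditions hold and $\bar\epsilon=O(\tau)$. The disk around $-1$ then lies in $\cJ$ and meets no other disk. Yet it contains no eigenvalue of $D\bF(\tu)=\bL$, whose spectrum is $[1,\infty)$.
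\end{proof}

\end{document}
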